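\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diam}{\mathrm{diam}}

\theoremstyle{definition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Superexpanders from counting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Laat and Vigolo showed, by means of warped cones and the quasi-isometric rigidity of higher rank lattices, that there are infinitely many coarsely distinct superexpanders that are not coarsely equivalent to a Lafforgue expander. We give a short proof of this theorem, in which we add edges to a single superexpander and compare $m!$ with $C^m$. It yields a continuum of superexpanders on the same vertex sets, no two of which have coarsely equivalent subsequences, and none of which coarsely embeds into a family of Cayley graphs of bounded degree. A variation gives examples that cannot be matched even locally.
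\end{abstract}

\maketitle

\section{Introduction}

An expander is a sequence of larger and larger finite graphs of bounded degree in which every set of at most half of the vertices has a proportionally large boundary. As Gromov observed \cite{gromov}, such graphs satisfy a Poincar\'e inequality that rules out coarse embeddings into Hilbert space. A \emph{superexpander} is an expander that admits no coarse embedding into any uniformly convex Banach space. The first ones were found by Lafforgue \cite{laf08,laf09} among the Cayley graphs of finite quotients of lattices over non-Archimedean local fields, and a second construction, by zigzag products, is due to Mendel and Naor \cite{mn}.

De Laat and Vigolo \cite{dlv} proved that there are infinitely many coarsely distinct superexpanders that are not coarsely equivalent to a Lafforgue expander. Their examples approximate warped cones over actions on compact manifolds (see also \cite{sawicki}). To tell them apart, they determine the local geometry of these cones, extract a quasi-isometry of groups in the manner of Khukhro and Valette \cite{kv}, and appeal to the rigidity theorems of Kleiner and Leeb \cite{kl}. Using coarse fundamental groups, Fisher, Nguyen and van Limbeek \cite{fnvl} went on to construct a continuum of superexpanders without coarsely equivalent subsequences, and Vigolo \cite{vigolo} obtained superexpanders that are not coarsely equivalent to any box space.

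The purpose of this article is to show that the theorem of de Laat and Vigolo follows from the existence of one superexpander and an elementary count. We prove it in the following stronger form.

\begin{thmA}\label{thm:A}
There is a continuum of superexpanders, all with the same sequence of vertex sets, such that no two of them have coarsely equivalent subsequences and none of them is coarsely equivalent to a sequence of Cayley graphs of bounded degree. In particular, none of them is coarsely equivalent to a Lafforgue expander.
\end{thmA}

The idea is as follows. Adding edges cannot destroy a Poincar\'e inequality, so we may insert any graph of bounded degree into a superexpander. We insert paths with $m$ chords, arranged according to a permutation. There are $m!$ of these, but only exponentially many fit into a given target once a base point is fixed. Hence most of them do not fit into a given graph of comparable size, and they do not all fit into a Cayley graph, where the base point is irrelevant.

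The only result that we use without proof is Lafforgue's Poincar\'e inequality for one sequence of graphs (Theorem \ref{thm:lafforgue}); his work underlies \cite{dlv} as well. All that we need to know about the other Lafforgue expanders is that they consist of Cayley graphs. Since our examples share their vertex sets, they are not merely distinguished by their sizes, a device that is set aside as unsatisfactory in \cite{dlv}.

It is remarked at the end of \cite{dlv} that countably many of the examples given there are distinct even locally, in the sense that large balls of one are not uniformly quasi-isometric to parts of another. This refinement, which is not needed for Theorem \ref{thm:A}, can be obtained from the same count.

\begin{thmA}\label{thm:B}
By adding matchings to the graphs of one Lafforgue expander, one can obtain a continuum of superexpanders that are locally coarsely distinct from each other and from every sequence of Cayley graphs of bounded degree.
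\end{thmA}

Our examples are not warped cones, and we do not reprove the results of \cite{dlv} on warped cones or on prescribed numbers of vertices.

The ingredients of the proof have been used before. Mendel and Naor \cite[Theorem 9.1]{mn} changed the coarse type of an expander by adding edges, and the examples of \cite{fnvl} likewise keep the part of the graph that provides the spectral gap and vary the rest. Hume \cite{hume} distinguished expanders by means of the regular maps of \cite{bst}, and the indexing by sets of scales in Section \ref{sec:local} follows his. That a Cayley graph has only exponentially many subgraphs of a given size, up to isomorphism, is shown in \cite[Lemma 8.1]{tww2}; see also \cite{tww7}. Closest to our count is the work of Tucker-Drob \cite[Section 3]{td}, who played an exponential bound for regular maps against a superexponential supply of cubic graphs to show that no finitely generated group coarsely contains all others. Lemma \ref{lem:count} is a version of his bound, with a constant that is uniform in the target and a proof that is shortened by working with paths. What we add is the observation that such a count suffices for Theorems \ref{thm:A} and \ref{thm:B}.

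Section \ref{sec:prelim} fixes the terminology, and Section \ref{sec:count} contains the count. Theorem \ref{thm:A} is proved in Section \ref{sec:main} and Theorem \ref{thm:B} in Section \ref{sec:local}; their precise forms are Theorems \ref{thm:main} and \ref{thm:local}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and connected, and their vertex sets carry the path metric. We write $|X|$ for the number of vertices of $X$. The \emph{degree} of a graph is the largest degree of a vertex. In a graph of degree at most $D$, where $D\geq 2$, a closed ball of radius $r$ has at most $D^{r+1}$ vertices. A graph, finite or not, is \emph{transitive} if its automorphism group acts transitively on the vertices. Cayley graphs are transitive.

\subsection{Coarse embeddings and regular maps}\label{ssec:regular}
Maps $f_n\colon X_n\to Y_n$ between metric spaces are \emph{uniform coarse embeddings} if there are non-decreasing unbounded functions $\rho_-,\rho_+\colon[0,\infty)\to[0,\infty)$ with
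\[
\rho_-(d(x,y))\leq d(f_n(x),f_n(y))\leq\rho_+(d(x,y))
\]
for all $n$ and all $x,y\in X_n$. If, moreover, the images are $c$-dense for some fixed $c$, then $(X_n)$ and $(Y_n)$ are \emph{coarsely equivalent}. In that case there are uniform coarse embeddings in both directions.

Let $L\geq2$ be an integer. A map between the vertex sets of two graphs is \emph{$L$-regular} if it sends adjacent vertices to vertices at distance at most $L$, and each of its fibres has at most $L$ elements. The restriction of an $L$-regular map to a subgraph is $L$-regular, and the composition of an $L$-regular map and an $L'$-regular map is $LL'$-regular.

Uniform coarse embeddings between graphs of degree at most $D$ are all $L$-regular for a single $L$. Indeed, if $\rho_-(r)>0$, then the fibres have diameter less than $r$, so any $L\geq\max\{\rho_+(1),D^{r+1}\}$ will do.

\subsection{Expanders and superexpanders}
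A sequence $(X_n)$ of finite graphs of uniformly bounded degree with $|X_n|\to\infty$ is an \emph{expander} if there is an $h>0$ such that every set $A$ of at most half of the vertices of $X_n$ is joined to its complement by at least $h|A|$ edges.

Let $\Lambda$ be a cocompact lattice in an almost simple algebraic group of higher rank over a non-Archimedean local field, and let $(\Lambda_n)$ be a decreasing sequence of finite index normal subgroups with trivial intersection. Following \cite{dlv}, we call the sequence of Cayley graphs of the groups $\Lambda/\Lambda_n$, taken with respect to a fixed finite generating set of $\Lambda$, a \emph{Lafforgue expander}.

\begin{thm}[Lafforgue \cite{laf08,laf09}]\label{thm:lafforgue}
There is a Lafforgue expander $(G_n)$ with the following property. For every Banach space $E$ of nontrivial type there is a $\gamma>0$ such that, for all $n$ and all $f\colon G_n\to E$,
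\begin{equation}\label{eq:poincare}
\frac{1}{|G_n|}\sum_{x,y\in G_n}\|f(x)-f(y)\|^2\leq\gamma\sum_{\{x,y\}\text{ edge}}\|f(x)-f(y)\|^2 .
\end{equation}
\end{thm}

We fix such a sequence $(G_n)$ and a bound $D\geq2$ on its degrees. Recall that all uniformly convex spaces have nontrivial type. The next lemma is Gromov's standard argument.

\begin{lem}\label{lem:add}
Suppose that $X_n$ is obtained from $G_n$ by adding edges, and that all $X_n$ have degree at most $\Delta$. Then $(X_n)$ is an expander that does not coarsely embed into any Banach space of nontrivial type. In particular, it is a superexpander.
\end{lem}
\begin{proof}
Adding edges can only increase the right-hand side of \eqref{eq:poincare}, so the inequality holds for $X_n$. Applied to real-valued indicator functions, it gives expansion with $h=1/\gamma$.

Suppose that $f_n\colon X_n\to E$ are uniform coarse embeddings, and fix $r$. For large $n$, at least half of all pairs of vertices of $X_n$ are at distance greater than $r$. As $X_n$ has at most $\Delta|X_n|/2$ edges, \eqref{eq:poincare} gives $\rho_-(r)^2\leq\gamma\Delta\rho_+(1)^2$. This cannot hold for all $r$.
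\end{proof}

\section{The counting result}\label{sec:count}

For a permutation $\sigma\in\Sym(m)$, let $P_\sigma$ be the graph that consists of the path $1,2,\dots,2m$ and the \emph{chords} $\{i,m+\sigma(i)\}$, where $1\leq i\leq m$. It has degree at most $3$. Put $C_L=L^{3L+4}$.

\begin{lem}\label{lem:count}
Let $Y$ be a graph of degree at most $L$ whose automorphism group has at most $k$ orbits of vertices. Then there are at most $kC_L^m$ permutations $\sigma\in\Sym(m)$ for which $P_\sigma$ admits an $L$-regular map to $Y$.
\end{lem}
\begin{proof}
Fix a representative of each orbit. After composing with an automorphism, we may assume that an $L$-regular map $f\colon P_\sigma\to Y$ sends $1$ to a representative. We count the pairs $(f,\sigma)$ with this property.

There are at most $k$ choices for $f(1)$. Given $f(i)$, there are at most $L^{L+1}$ choices for $f(i+1)$, since it lies in the ball of radius $L$ around $f(i)$. Once $f$ is known, there are at most $L\cdot L^{L+1}$ choices for each $\sigma(i)$, since $m+\sigma(i)$ lies in the preimage of that ball. The number of pairs is therefore at most $kL^{2m(L+1)}L^{m(L+2)}=kC_L^m$.
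\end{proof}

Given $L$, choose $m$ with $m!>C_L^m$. Line up the graphs $P_\sigma$ for all $\sigma\in\Sym(m)$, and join the last vertex of each to the first vertex of the next. The resulting graph $U(L)$ is a path in which every vertex lies on exactly one chord, so it has degree at most $3$. The case $k=1$ of Lemma \ref{lem:count} gives the following.

\begin{cor}\label{cor:U}
The graph $U(L)$ admits no $L$-regular map to any transitive graph of degree at most $L$.\qed
\end{cor}

\section{Superexpanders with common vertex sets}\label{sec:main}

We first modify a single graph so that it avoids all transitive targets and finitely many others.

\begin{prop}\label{prop:step}
For all $L$ and $k$ there is a number $N(L,k)$ with the following property. Let $G$ be a graph of degree at most $D$ with $N\geq N(L,k)$ vertices, and let $\mathcal Y$ be a set of at most $k$ graphs, each of degree at most $L$ and with at most $N$ vertices. Then one can add edges to $G$ so as to obtain a graph of degree at most $D+6$ that admits no $L$-regular map to a member of $\mathcal Y$, nor to a transitive graph of degree at most $L$.
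\end{prop}
\begin{proof}
Put $m=\lfloor N/2\rfloor$. If $N$ is large enough, then $N\geq|U(L)|$ and $m!>kNC_L^m$. Each member of $\mathcal Y$ has at most $N$ orbits of vertices, so Lemma \ref{lem:count} provides a $\sigma\in\Sym(m)$ such that $P_\sigma$ admits no $L$-regular map to any member of $\mathcal Y$. Identify the vertex sets of $P_\sigma$ and $U(L)$ with arbitrary sets of vertices of $G$, and add the edges of both graphs to $G$. The subgraph $P_\sigma$ excludes the targets in $\mathcal Y$, and the subgraph $U(L)$ excludes the transitive ones by Corollary \ref{cor:U}.
\end{proof}

\begin{thm}\label{thm:main}
After replacing $(G_n)$ by a subsequence, there are superexpanders $(X^a_n)_n$, indexed by $a\in\{0,1\}^{\NN}$, such that $X_n^a$ has the same vertices as $G_n$ and the following hold.
\begin{enumerate}[(i)]
\item No subsequence of $(X_n^a)$ admits uniform coarse embeddings into transitive graphs of uniformly bounded degree.
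\item If $a\neq b$, then no subsequence of $(X^a_n)$ is coarsely equivalent to a subsequence of $(X^b_n)$.
\end{enumerate}
\end{thm}
\begin{proof}
Pass to a subsequence along which $|G_n|$ increases and
\[
|G_n|\geq N(n+D+6,\,2^{n+1}).
\]
List the non-empty finite binary words in order of increasing length. We define a graph $X_w$ for each word $w$ in turn. If $w$ has length $n$, then fewer than $2^{n+1}$ words precede it, and we obtain $X_w$ from Proposition \ref{prop:step} with
\[
G=G_n,\qquad L=n+D+6,\qquad \mathcal Y=\{X_v\mid v\text{ precedes }w\}.
\]
Let $X^a_n=X_{a|n}$, where $a|n$ is the word formed by the first $n$ digits of $a$. By Lemma \ref{lem:add}, each sequence $(X^a_n)$ is a superexpander.

Embeddings as in (i) would all be $L$-regular, with targets of degree at most $L$, for some fixed $L$. By construction, $X_n^a$ admits no such map once $n\geq L$.

A coarse equivalence as in (ii) would give, for some fixed $L$, $L$-regular maps in both directions between $X_{a|n}$ and $X_{b|n'}$, with $n$ and $n'$ both arbitrarily large. When they are large enough, the words $a|n$ and $b|n'$ are distinct and have length at least $L$. The graph of the later word then admits no $L$-regular map to the graph of the earlier one, which is a contradiction.
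\end{proof}

A Lafforgue expander consists of transitive graphs of uniformly bounded degree, so this completes the proof of Theorem \ref{thm:A}.

\begin{rem}
The proof does not use that the $G_n$ are Cayley graphs. One may equally start from the graphs of Mendel and Naor \cite[Theorem 1.1]{mn}, which satisfy \eqref{eq:poincare} for every uniformly convex space $E$. This gives a proof of Theorem \ref{thm:A} that involves no form of property (T).
\end{rem}

\section{On the local geometry of superexpanders}\label{sec:local}

To prove Theorem \ref{thm:B}, we insert stretched copies of the graphs $U(L)$ throughout $G_n$, at a prescribed set of scales. In this section we do use that $G_n$ is transitive, and we regard balls as induced subgraphs.

Put $\ell_0=D+10$ and, for $j\geq1$,
\[
s_j=\ell_{j-1}^3,\qquad L_j=js_j\ell_{j-1},\qquad U_j=U(L_j),\qquad \ell_j=s_j|U_j|.
\]
These sequences increase, $L_j\geq D$, and
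\begin{equation}\label{eq:scales}
s_{j+1}>10\ell_j,\qquad s_{j+1}>2j\ell_j\ell_{j-1}.
\end{equation}

Fix $n$, write $G=G_n$, and let $d_G$ be its metric. A \emph{$j$-string} is a sequence of $|U_j|$ vertices $x_1,x_2,\dots$ that lie in this order on a geodesic of $G$, with $d_G(x_p,x_{p+1})=s_j$. Its diameter is less than $\ell_j$.

Let $a$ be a set of positive integers. We go through the finitely many $j\in a$ with $\ell_j\leq|G|$ in \emph{decreasing} order. At stage $j$ we choose $j$-strings one after another, for as long as there is one whose vertices are at $d_G$-distance at least $s_j$ from all vertices of the strings chosen before, at this or an earlier stage. The vertices of the chosen $j$-strings are said to have \emph{level $j$}. By construction,
\begin{equation}\label{eq:sep}
\text{distinct vertices of level at least $j$ are at $d_G$-distance at least $s_j$.}
\end{equation}
For each chosen $j$-string and each chord $\{p,q\}$ of $U_j$, we add the edge $\{x_p,x_q\}$ to $G$. The new edges form a matching, and we call the resulting graph $Z_n^a$. By Lemma \ref{lem:add}, the sequence $(Z^a_n)_n$ is a superexpander.

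\begin{lem}\label{lem:present}
If $j\in a$ and $\diam(G_n)\geq4\ell_j$, then $U_j$ admits an $s_j$-regular map to every ball of radius $6\ell_j$ in $Z_n^a$.
\end{lem}
\begin{proof}
Let $x$ be the centre of the ball. By transitivity, there is a geodesic of length $4\ell_j$ in $G$ that starts at $x$. Its first and last quarters each contain a $j$-string. Neither string was available at the end of stage $j$, so each has a vertex at $d_G$-distance less than $s_j\leq\ell_j$ from a vertex of level at least $j$. Call the latter vertices $y$ and $y'$. They are distinct, because the two quarters are $2\ell_j$ apart.

Both $y$ and $y'$ lie within $5\ell_j$ of $x$, so $d_G(y,y')<s_{j+1}$ by \eqref{eq:scales}. By \eqref{eq:sep}, one of them has level exactly $j$. Its string $(x_p)$, together with the geodesic segment spanned by it, lies within $6\ell_j$ of $x$. The map $p\mapsto x_p$ is as required.
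\end{proof}

\begin{lem}\label{lem:absent}
If $j\notin b$, then $U_j$ admits no $js_j$-regular map to any of the graphs $Z_n^b$.
\end{lem}
\begin{proof}
Suppose that $f$ is such a map. For each of the at most $2|U_j|$ edges of $U_j$, join the images of its ends by a shortest path. These paths form a connected subgraph $W$ of $Z^b_n$ with at most $2j\ell_j$ edges, and $f\colon U_j\to W$ is still $js_j$-regular.

Call an edge of $W$ \emph{long} if it is a new edge between vertices of level greater than $j$. Since $j\notin b$, the ends of every other edge of $W$ are at $d_G$-distance at most $\ell_{j-1}$. If we delete the long edges, each remaining component thus has $d_G$-diameter at most $2j\ell_j\ell_{j-1}<s_{j+1}$. By \eqref{eq:sep}, it contains at most one vertex of level greater than $j$. As $W$ is connected and the long edges form a matching, either there is no long edge, or there is exactly one, say $\{y,y'\}$, and its deletion leaves two components.

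In the first case, let $\varphi\colon W\to G$ be the inclusion of vertex sets. In the second, let $\varphi$ be the inclusion on the component of $y$, and an automorphism of $G$ taking $y'$ to $y$ on the component of $y'$. Either way, $\varphi$ is at most two-to-one and sends adjacent vertices to vertices at distance at most $\ell_{j-1}$. Hence $\varphi\circ f\colon U_j\to G$ is $L_j$-regular, contrary to Corollary \ref{cor:U}.
\end{proof}

\begin{thm}\label{thm:local}
Suppose that $a\setminus b$ is infinite. For every $L$ there is an $R$ such that, for all large $n$, no ball of radius $R$ in $Z_n^a$ admits an $L$-regular map to any of the graphs $Z^b_{n'}$, or to a transitive graph of degree at most $L$.
\end{thm}
\begin{proof}
Choose $j\in a\setminus b$ with $j\geq L$, put $R=6\ell_j$, and let $n$ be so large that $\diam(G_n)\geq4\ell_j$. By Lemma \ref{lem:present}, an $L$-regular map from a ball of radius $R$ to a graph $Y$ yields a $js_j$-regular map $U_j\to Y$. For the targets in question, this is impossible by Lemma \ref{lem:absent} and Corollary \ref{cor:U}, respectively.
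\end{proof}

Number the finite binary words. The sets of prefixes of the infinite binary sequences then form a continuum of infinite subsets of $\NN$ with pairwise finite intersections, and Theorem \ref{thm:local} applies to any two of them. As in Section \ref{ssec:regular}, uniform coarse embeddings of balls are $L$-regular for a single $L$. Thus no sequence of balls in the graphs $Z^a_n$, with $n$ and the radii tending to infinity, admits uniform coarse embeddings into the graphs of another of these superexpanders, or into Cayley graphs of bounded degree. This proves Theorem \ref{thm:B}.

\end{document}
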